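# Abelian varieties isogenous to a power: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marseglia described the abelian varieties with Frobenius polynomial $g^r$, where $g$ is square-free, as lattices over $\mathbb Z[\pi,q/\pi]$, and classified them when this order is Bass. We give a short direct proof of his theorem. A maximality argument produces an abelian variety $B$ whose $\mathfrak m$-torsion is simple for every maximal ideal $\mathfrak m$. Counting orders of finite subgroups then shows that $\operatorname{Hom}(-,B)$ is an anti-equivalence. The argument covers the ordinary and prime-field cases together, without canonical lifts or Dieudonné modules. The classification of lattices over a Bass order is also proved in full.

## 1. Introduction

Let $q$ be a power of a prime $p$. Let $h=g^r$ be the characteristic polynomial of Frobenius of an abelian variety over $\mathbb F_q$, where $g\in\mathbb Z[x]$ is monic and square-free and $r\ge1$. Assume that one of the following holds:

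1. $h$ is ordinary, that is, half of its roots in $\overline{\mathbb Q}_p$ are units;
2. $q=p$ and $h$ has no real root.

Let $\mathrm{AV}(h)$ be the category of abelian varieties over $\mathbb F_q$ with characteristic polynomial $h$. Put
$$K=\mathbb Q[x]/(g),\qquad \pi=x \bmod g,\qquad R=\mathbb Z[\pi,q/\pi].$$
The algebra $K$ is a product of number fields, and $\mathcal O$ denotes its maximal order.

A *lattice of rank $r$* is a finitely generated torsion-free $R$-module $M$ with $M\otimes\mathbb Q\cong K^r$. These form a category $\mathcal B(r)$. An order $S\subset K$ is *Gorenstein* if its trace dual $S^t$ is an invertible $S$-ideal. The order $R$ is *Bass* if every order containing it is Gorenstein.

**Theorem** (Marseglia [Ma, Theorem 4.1]).

**(a)** *There is an $R$-linear equivalence of categories $\mathcal F\colon\mathrm{AV}(h)\to\mathcal B(r)$.*

**(b)** *If $R$ is Bass, then $\mathcal F$ induces a bijection between the isomorphism classes in $\mathrm{AV}(h)$ and the pairs*
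$$(S_1\subseteq\dots\subseteq S_r,\ [I]),$$
*where the $S_i$ are orders containing $R$ and $[I]$ is the isomorphism class of a fractional ideal with $(I:I)=S_r$. The pair attached to $A$ is characterized by*
$$\mathcal F(A)\cong S_1\oplus\dots\oplus S_{r-1}\oplus I.$$

### Earlier proofs

Marseglia deduces (a) from the equivalences of Deligne [De] and Centeleghe–Stix [CS1]. He deduces (b) from the structure theorem of Bass [Ba1, Ba2], Borevich–Faddeev [BF] and Levy–Wiegand [LW]. The work lies in these cited theorems, and we use none of them.

Deligne treats case 1 by Serre–Tate canonical lifts. The simplest route to (a) that I know is that of Centeleghe and Stix, which builds on Waterhouse [Wa]. Over $\mathbb F_p$ they construct a variety $B$ whose Tate and Dieudonné modules are free of rank one. They prove that $\operatorname{Hom}(-,B)$ is an anti-equivalence using Tate's isomorphisms for $\operatorname{Hom}\otimes\mathbb Z_\ell$ and $\operatorname{Hom}\otimes\mathbb Z_p$, together with their theorem that $R$ is Gorenstein. In [CS2] they recover the ordinary case with these tools and a Morita equivalence.

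Yu [Yu] gives a short adelic description of isomorphism classes over $\mathbb F_p$. More general equivalences are due to Bergström–Karemaker–Marseglia [BKM] and Rybakov [Ry]. These works also go through Tate and Dieudonné modules.

### What is new

The contribution is the proof. Part (a) is proved in two steps.

* We construct $B$ with every $B[\mathfrak m]$ simple, as a quotient by a suitable maximal finite subgroup (Proposition 3).
* This property alone gives two inequalities between orders of subgroups of $A$ and indices of submodules of $\operatorname{Hom}(A,B)$. The formula $\deg[n]=n^{2\dim A}$ forces both to be equalities (Proposition 4), and (a) follows in a few lines.

This dispenses with canonical lifts, Dieudonné modules, the two integral Tate isomorphisms, the Gorenstein property of $R$, and Morita theory. After Lemma 1, the proof does not distinguish the two cases, and $p$ is treated like any other prime.

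Several ingredients are classical. The correspondence between subgroups and submodules comes from Waterhouse's kernel ideals [Wa]; see also [JKP] and [CS2, §5]. Forcing equality along a composition series is familiar from Galois theory, and is used for elliptic curves in [JKP, §4]. The covariant form of the functor also appears in [Ry].

Section 5 is a streamlined proof of (b) from known ideas. Existence uses Bass's trace-ideal argument and the general-position step from Serre's splitting theorem [Se]. For uniqueness, the top exterior power gives the ideal class as usual, and the lower exterior powers give the whole chain of orders. No genus theory or cancellation theorem is needed.

## 2. Background

All varieties, subgroups and homomorphisms are defined over $\mathbb F_q$. A *finite group* means a finite commutative group scheme, and $|G|$ is its order. If an ideal $\mathfrak a$ acts on $X$, then $X[\mathfrak a]$ is the scheme-theoretic intersection of the kernels of its elements. We use the following standard facts.

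**(A) Abelian varieties** [Mu, §§6, 12, 19]. Every abelian variety is isogenous to a product of simple ones. The groups $\operatorname{Hom}(A,A')$ are free of finite rank. For a finite subgroup $G\subset A$, the quotient $A/G$ is an abelian variety, and homomorphisms from $A/G$ are the homomorphisms from $A$ that kill $G$. Multiplication by $n\ge1$ is an isogeny of degree $n^{2\dim A}$. The degree of an endomorphism is the determinant of its $\ell$-adic representation, for any $\ell\ne p$.

**(G) Finite groups** [DG, Chapters II and IV; SGA3, Exposé VII$_A$, §4]. Finite groups form an abelian category. Order is multiplicative in short exact sequences, and a finite group is killed by its order. Finite groups and abelian varieties carry a $q$-Frobenius $F$ and a $q$-Verschiebung $V$. These satisfy $FV=VF=q$ and commute with all homomorphisms. Cartier duality preserves orders and exchanges $F$ and $V$. Moreover:

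* The finite groups on which $F$ is invertible are the étale ones. The functor $G\mapsto(G(\overline{\mathbb F}_q),F)$ is an equivalence from these to abstract finite abelian groups with an automorphism, and it preserves orders.
* If $q=p$, the finite groups with $F=V=0$ are the powers of $\alpha_p$. The group $\alpha_p$ has order $p$ and endomorphism ring $\mathbb F_p$.

**(T) Classification up to isogeny** [Ta, Théorème 1]. Let $X$ be a simple abelian variety with Frobenius $\pi_X$, and put $L=\mathbb Q(\pi_X)$. The minimal polynomial $m$ of $\pi_X$ determines $X$ up to isogeny. The algebra $\operatorname{End}(X)\otimes\mathbb Q$ is a central division algebra over $L$, of dimension $e^2$ say, and $X$ has characteristic polynomial $m^e$. The invariant of this algebra is $1/2$ at real places, $[L_v:\mathbb Q_p]\,v(\pi_X)/v(q)$ at places $v\mid p$, and $0$ elsewhere.

We apply (T) once. In case 1, the involution $\alpha\mapsto q/\alpha$ of the roots of $g$ takes $p$-adic units to non-units. Since half of the roots are units,
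$$\text{for each root }\alpha\in\overline{\mathbb Q}_p\text{ of }g,\text{ either }\alpha\text{ or }q/\alpha\text{ is a unit.}\tag{2.1}$$
Thus, for a simple factor $X$ of a variety in $\mathrm{AV}(h)$, the field $L$ has no real place and $v(\pi_X)/v(q)\in\{0,1\}$ for $v\mid p$. In case 2 there is again no real place, and the ramification index $v(q)=v(p)$ divides $[L_v:\mathbb Q_p]$.

In both cases all invariants vanish in $\mathbb Q/\mathbb Z$, so $e=1$. Taking one simple factor for each irreducible factor of $g$, we get $B_0\in\mathrm{AV}(g)$ such that
$$\mathrm{AV}(h)\text{ is the isogeny class of }B_0^r,\qquad \operatorname{End}(B_0)\otimes\mathbb Q=K.\tag{2.2}$$

Fact (T) is our only deep input, and it concerns only isogeny classes. It is unnecessary if the class is given as that of $B_0^r$, as in the abstract of [Ma]. Indeed, $\operatorname{End}(B_0)\otimes\mathbb Q_\ell$ embeds in the commutant of Frobenius [Mu, §19], which has dimension $\deg g$.

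## 3. A variety with simple torsion

The ring $R$ acts on the varieties in $\mathrm{AV}(g)$ and $\mathrm{AV}(h)$ by $\pi\mapsto F$ and $q/\pi\mapsto V$. By (G), all their finite subgroups are $R$-stable, and all homomorphisms between subquotients of these subgroups are $R$-linear.

We use Schur's lemma in the following form. Suppose an order acts on a finite group $X\ne0$, and $X$ has no nonzero proper stable subgroup. Then each element acts as zero or as an automorphism, so the annihilator of $X$ is a maximal ideal.

**Lemma 1.** *For each maximal ideal $\mathfrak m$ of $R$, the finite groups killed by $\mathfrak m$ are the powers of a single simple group $G_{\mathfrak m}$, and*
$$|G_{\mathfrak m}|=|\operatorname{End}(G_{\mathfrak m})|=|R/\mathfrak m|.$$
*In particular, $|\operatorname{Hom}(G_{\mathfrak m},X)|=|X|$ for every finite group $X$ killed by $\mathfrak m$.*

*Proof.* Here $\mathfrak m$ is regarded as a maximal ideal of $\mathbb Z[F,V]/(FV-q)$, a ring that acts on every finite group.

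If $F\notin\mathfrak m$, the groups killed by $\mathfrak m$ are étale. By (G) they correspond to the finite-dimensional vector spaces over $R/\mathfrak m$, and the assertion follows. The case $V\notin\mathfrak m$ follows by Cartier duality.

If $F,V\in\mathfrak m$, then $R/\mathfrak m=\mathbb F_p$. A prime of $\mathcal O$ above $\mathfrak m$ shows that (2.1) fails. So $q=p$, and we take $G_{\mathfrak m}=\alpha_p$. ∎

Fix an integer $c\ge1$ with $c\mathcal O\subseteq R$. In this section $\mathfrak p$ denotes a maximal ideal of $\mathcal O$. The next lemma is classical; compare [Wa, §3].

**Lemma 2.** *There is a variety $C$ isogenous to $B_0$ with $\operatorname{End}(C)=\mathcal O$. Each $C[\mathfrak p]$ is nonzero, and every nonzero finite $\mathcal O$-stable subgroup of $C$ contains some $C[\mathfrak p]$.*

*Proof.* Let $a_1,\dots,a_d$ be a $\mathbb Z$-basis of $c\mathcal O$, and let $C$ be the image of
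$$\iota=(a_1,\dots,a_d)\colon B_0\to B_0^d.$$
The kernel of $\iota$ lies in $B_0[c]$, so $C$ is isogenous to $B_0$. For $a\in\mathcal O$, write $aa_i=\sum_jT_{ij}a_j$ with $T_{ij}\in\mathbb Z$. Then $T\circ\iota\circ c=\iota\circ(ca)$. Hence $T$ preserves $C$ and induces $a$ on it, and $\operatorname{End}(C)=\mathcal O$.

Let $\ell$ be the rational prime below $\mathfrak p$. Choose $a\in\mathcal O$ with $a\mathcal O=\mathfrak p\mathfrak b$, where $\mathfrak b$ is prime to $\ell$. Since $a$ is a rational polynomial in $\pi$ and $C$ has characteristic polynomial $g$, fact (A) gives
$$|C[\mathfrak p]|\cdot|C[\mathfrak b]|=\deg a=|\operatorname{Nm}_{K/\mathbb Q}(a)|=|\mathcal O/\mathfrak p|\cdot|\mathcal O/\mathfrak b|.$$
Comparing powers of $\ell$ gives $|C[\mathfrak p]|=|\mathcal O/\mathfrak p|$.

A minimal nonzero finite $\mathcal O$-stable subgroup $X$ lies in some $C[\mathfrak p]$, by Schur's lemma. Put $\mathfrak m=\mathfrak p\cap R$. By Lemma 1, the $\mathcal O/\mathfrak p$-vector space $\operatorname{Hom}(G_{\mathfrak m},X)$ has $|X|>1$ elements. So $|X|\ge|\mathcal O/\mathfrak p|$, and $X=C[\mathfrak p]$. ∎

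**Proposition 3.** *There is a variety $B$ isogenous to $B_0$ with $B[\mathfrak m]\cong G_{\mathfrak m}$ for every maximal ideal $\mathfrak m$ of $R$.*

*Proof.* Call a finite subgroup $H\subset C$ *thin* if it contains none of the groups $C[\mathfrak p]$. Since $H$ is $R$-stable, it contains the $\mathcal O$-stable subgroup $\sum_{a\in c\mathcal O}a(H)$. If $H$ is thin, this subgroup is zero by Lemma 2. So every thin subgroup lies in $C[c]$.

For each $\mathfrak m$ put
$$W_{\mathfrak m}=\bigoplus_{\mathfrak p\supseteq\mathfrak m}C[\mathfrak p]\subset C.$$
Each summand is a nonzero power of $G_{\mathfrak m}$. Choose a homomorphism $W_{\mathfrak m}\to G_{\mathfrak m}$ that is nonzero on every summand, and let $U_{\mathfrak m}$ be its kernel.

The group $U_{\mathfrak m}$ is thin, so it is zero unless $c\in\mathfrak m$. By the Chinese remainder theorem, the finite sum $U=\sum_{\mathfrak m}U_{\mathfrak m}$ satisfies $U[\mathfrak m]=U_{\mathfrak m}$. Each $C[\mathfrak p]$ is killed by some $\mathfrak m$, so $U$ is thin too.

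Let $H$ be a maximal thin subgroup containing $U$, and put $B=C/H$.

The image $\overline W_{\mathfrak m}$ of $W_{\mathfrak m}$ in $B$ is a quotient of $W_{\mathfrak m}/U_{\mathfrak m}\cong G_{\mathfrak m}$. For each $\mathfrak p\supseteq\mathfrak m$ it contains the image of $C[\mathfrak p]$, which is nonzero because $H$ is thin. Hence $\overline W_{\mathfrak m}\cong G_{\mathfrak m}$, and each such $C[\mathfrak p]$ maps onto $\overline W_{\mathfrak m}$.

Now let $X$ be a simple subgroup of $B[\mathfrak m]$. By maximality of $H$, the preimage of $X$ in $C$ contains some $C[\mathfrak p]$. Thus $X=\overline W_{\mathfrak p\cap R}$, and $\mathfrak p\cap R=\mathfrak m$ because $\mathfrak m$ kills $X$. By Lemma 1, $B[\mathfrak m]$ is the sum of its simple subgroups. So $B[\mathfrak m]=\overline W_{\mathfrak m}$. ∎

For an ordinary elliptic curve, this construction is the descent from the top to the floor of Kohel's isogeny volcanoes [Ko].

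## 4. Counting, and the proof of (a)

Fix $B$ as in Proposition 3. For $A\in\mathrm{AV}(h)$ put
$$M=M(A)=\operatorname{Hom}(A,B).$$
By (2.2) this is a lattice of rank $r$, so its $\mathbb Z$-rank is $r\deg g=2\dim A$.

For a finite subgroup $G\subset A$ and an $R$-submodule $N\subseteq M$ of finite index, define
$$G^\perp=\{\varphi\in M:\varphi(G)=0\},\qquad N^\perp=\bigcap_{\varphi\in N}\ker\varphi.$$
The submodule $G^\perp$ has finite index and is isomorphic to $M(A/G)$. The subgroup $N^\perp$ is finite, because $N$ contains the components of some isogeny $A\to B^r$.

**Proposition 4.** *For all such $G$ and $N$,*
$$[M:G^\perp]=|G|\qquad\text{and}\qquad|N^\perp|=[M:N].$$
*In particular, $M^\perp=0$ and $N^{\perp\perp}=N$.*

*Proof.* We first show that, for $G\subseteq G'$ and $N\subseteq N'$,
$$[G^\perp:G'^\perp]\le|G'/G|,\tag{4.1}$$
$$|N^\perp/N'^\perp|\le[N':N].\tag{4.2}$$
All four quantities are multiplicative in chains, so we may assume that $G'/G$ and $N'/N$ are simple.

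For (4.1), Schur's lemma and Lemma 1 give $G'/G\cong G_{\mathfrak m}$ for some $\mathfrak m$. Restriction to $G'$ embeds $G^\perp/G'^\perp$ in
$$\operatorname{Hom}(G_{\mathfrak m},B)=\operatorname{Hom}(G_{\mathfrak m},B[\mathfrak m])\cong\operatorname{End}(G_{\mathfrak m}),$$
which has $|G_{\mathfrak m}|$ elements.

For (4.2), let $\varphi\in N'$ generate $N'/N\cong R/\mathfrak m$. Since $\mathfrak m\varphi\subseteq N$, the map $\varphi$ sends $N^\perp$ into $B[\mathfrak m]$, which has order $|R/\mathfrak m|$. Its kernel on $N^\perp$ is $N'^\perp$.

Now choose $n\ge1$ with $G\subseteq A[n]$ and $nM\subseteq N$. By (A) we have $A[n]^\perp=nM$. Applying (4.1) to both steps of $0\subseteq G\subseteq A[n]$ gives
$$n^{2\dim A}=[M:G^\perp]\,[G^\perp:nM]\le|G|\cdot|A[n]/G|=n^{2\dim A}.$$
So both inequalities are equalities, and $[M:G^\perp]=|G|$.

For $G=M^\perp$ we have $G^\perp=M$, so $M^\perp=0$. Consequently $(nM)^\perp=[n]^{-1}(M^\perp)=A[n]$. Applying (4.2) to both steps of $nM\subseteq N\subseteq M$ gives
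$$n^{2\dim A}=|N^\perp|\cdot|A[n]/N^\perp|\le[M:N]\,[N:nM]=n^{2\dim A}.$$
So $|N^\perp|=[M:N]$. Finally, $N^{\perp\perp}$ contains $N$ and has the same index in $M$. ∎

**Proof of (a).** We show that the $R$-linear functor $A\mapsto M(A)$ is an anti-equivalence from $\mathrm{AV}(h)$ to $\mathcal B(r)$.

*Faithful.* By (2.2), the map
$$\operatorname{Hom}(A,A')\to\operatorname{Hom}_R(M(A'),M(A)),\qquad f\mapsto f^*,$$
becomes bijective after tensoring with $\mathbb Q$: it becomes transposition of $r\times r$ matrices over $K$. Its source is torsion-free, so it is injective.

*Full.* Given an $R$-linear map $u\colon M(A')\to M(A)$, we can therefore write $nu=f^*$ with $n\ge1$ and $f\colon A\to A'$. For every $\varphi\in M(A')$, the map $\varphi\circ f=n\,u(\varphi)$ kills $A[n]$. Hence $f(A[n])\subseteq M(A')^\perp=0$. So $f=nf'$ for some $f'\colon A\to A'$, and $u=f'^*$.

*Essentially surjective.* Fix any $A\in\mathrm{AV}(h)$. By clearing denominators, every lattice of rank $r$ is isomorphic to a submodule $N\subseteq M(A)$ of finite index. Then
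$$M(A/N^\perp)\cong N^{\perp\perp}=N.$$

The trace form gives $\operatorname{Hom}_{\mathbb Q}(K,\mathbb Q)\cong K$, so $\operatorname{Hom}_{\mathbb Z}(-,\mathbb Z)$ is an $R$-linear anti-equivalence of $\mathcal B(r)$ with itself. Therefore
$$\mathcal F(A)=\operatorname{Hom}_{\mathbb Z}(\operatorname{Hom}(A,B),\mathbb Z)$$
is the required equivalence. ∎

The same $B$ works for every $r$. So $\mathcal F$, like the functor of [Ma], takes products to direct sums and Frobenius to multiplication by $\pi$.

## 5. The proof of (b)

For a lattice $M$, let $S(M)=\{x\in K:xM\subseteq M\}$ be its multiplier ring. This is an order containing $R$.

**Lemma 5.** *Let $M$ be a lattice of rank $r\ge2$ such that $S=S(M)$ is Gorenstein. Then $M\cong S\oplus M'$, where $M'$ is a lattice of rank $r-1$ with $S\subseteq S(M')$.*

*Proof.* It suffices to find an $S$-linear surjection $M\to S$, since it will split and we can take $M'$ to be its kernel. Embed $M$ in $K^r$ so that $nS^r\subseteq M\subseteq S^r$ for some integer $n\ge1$. In this proof $\mathfrak p$ denotes a maximal ideal of $S$.

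*Step 1: for each $\mathfrak p$, some $S$-linear map $M\to S$ is nonzero modulo $\mathfrak p$.*

Write $y\cdot m=\sum y_im_i$. Let $M^t\subset K^r$ be the dual of $M$ for the form $\operatorname{Tr}_{K/\mathbb Q}(y\cdot m)$. Let $J$ be the fractional ideal spanned by all $y\cdot m$ with $y\in M^t$ and $m\in M$. For $x\in K$,
$$x\in J^t\iff\operatorname{Tr}_{K/\mathbb Q}(M^t\cdot xM)\subseteq\mathbb Z\iff xM\subseteq M^{tt}=M.$$
So $J=S^t$, which is invertible. The maps $m\mapsto a\,(y\cdot m)$, for $a\in J^{-1}$ and $y\in M^t$, send $M$ into $S$, and their images generate $J^{-1}J=S$. This proves Step 1.

*Step 2: one map is nonzero modulo every $\mathfrak p$.*

Let $x_1,x_2\colon M\to S$ be the first two coordinates, and put $v=(n,0,\dots,0)\in M$. Then $x_1(v)=n$, $x_2(v)=0$ and $n\in x_2(M)$.

By Step 1 and the Chinese remainder theorem, some $S$-linear $\varphi\colon M\to S$ is nonzero modulo each of the finitely many $\mathfrak p$ containing $n$. Replacing $\varphi$ by $\varphi+tnx_1$ with $t\in\mathbb Z$ preserves this property, and for all but finitely many $t$ it makes $\varphi(v)$ a unit of $K$. After such a replacement, the set $P$ of maximal ideals containing $\varphi(v)$ is finite.

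Choose $b\in S$ such that, for each $\mathfrak p\in P$,
$$b\equiv\begin{cases}0\pmod{\mathfrak p}&\text{if }\varphi(M)\not\subseteq\mathfrak p,\\ 1\pmod{\mathfrak p}&\text{if }\varphi(M)\subseteq\mathfrak p.\end{cases}$$
Put $\theta=\varphi+bx_2$. There are three cases.

* If $\mathfrak p\notin P$, then $\theta(v)=\varphi(v)\notin\mathfrak p$.
* If $\mathfrak p\in P$ and $\varphi(M)\not\subseteq\mathfrak p$, then $\theta\equiv\varphi\not\equiv0\pmod{\mathfrak p}$.
* If $\mathfrak p\in P$ and $\varphi(M)\subseteq\mathfrak p$, then $n\notin\mathfrak p$, so $\theta\equiv x_2\not\equiv0\pmod{\mathfrak p}$.

Thus the ideal $\theta(M)$ lies in no maximal ideal, and $\theta$ is surjective. ∎

**Proof of (b).** By (a) it suffices to classify the lattices of rank $r$. Since $R$ is Bass, we can apply Lemma 5 to any such lattice $r-1$ times. This gives
$$M\cong S_1\oplus\dots\oplus S_{r-1}\oplus I,\qquad R\subseteq S_1\subseteq\dots\subseteq S_r:=(I:I).\tag{5.1}$$
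Conversely, every pair in the theorem defines an isomorphism class of lattices by (5.1). It remains to recover the pair from $M$.

For $1\le k\le r$, let $M^{(k)}$ be the lattice in $\bigwedge_K^k(M\otimes\mathbb Q)$ spanned by all $m_1\wedge\dots\wedge m_k$ with $m_i\in M$. Its isomorphism class depends only on that of $M$. Write $L_1,\dots,L_r$ for the summands in (5.1). Then
$$M^{(k)}\cong\bigoplus_{i_1<\dots<i_k}L_{i_1}\cdots L_{i_k}=\bigoplus_{i_1<\dots<i_k}L_{i_k},$$
because $L_{i_1},\dots,L_{i_{k-1}}$ are subrings of $S(L_{i_k})=S_{i_k}$.

The multiplier ring of a direct sum is the intersection of the multiplier rings of its summands, and $i_k$ takes the values $k,\dots,r$. Hence
$$S_k=S(M^{(k)})\quad(1\le k\le r),\qquad I\cong M^{(r)}.$$
So $M$ determines the chain of orders and the class $[I]$. ∎
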